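\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks = true}

\spnewtheorem{clm}{Claim}{\bfseries}{\rmfamily}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\O}}
\newcommand{\FVS}{FVS\xspace}
\newcommand{\fvs}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\SAT}{\textsc{3-Sat}\xspace}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\torso}{\mathsf{torso}}
\DeclareMathOperator{\sw}{\mathsf{sw}}

\title{Feedback Vertex Set for pseudo-disk graphs in time
\texorpdfstring{$2^{\O(\sqrt{k\log k})}n^{\O(1)}$}{exp(O(sqrt(k log k))) poly(n)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{FVS for pseudo-disk graphs in square-root FPT time}
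\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study Feedback Vertex Set (\FVS), parameterized by the solution size $k$, in pseudo-disk graphs. We give a deterministic algorithm that runs in time $2^{\O(\sqrt{k\log k})}n^{\O(1)}$ and needs no geometric representation. To our knowledge, the best previous dependence on $k$ was $2^{\tO(k^{2/3})}$, even for disk graphs. We also give a matching reduction: a \SAT formula with $m$ clauses can be encoded in a pseudo-disk graph with $\O(m^2/\log m)$ vertices. Hence any asymptotic improvement of our exponent would carry over to \SAT.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Context.}
In \fvs (\FVS) we are given an $n$-vertex graph $G$ and an integer $k$, and we ask whether at most $k$ vertices meet all the cycles of $G$. In planar graphs, and in every class excluding a minor, bidimensionality solves this problem in time $2^{\O(\sqrt k)}n^{\O(1)}$~\cite{bidim}. Intersection graphs of objects in the plane contain large cliques and escape this theory. The same running time has nevertheless been reached for unit disk graphs~\cite{AnOh}.

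Progress has been slower for objects of arbitrary sizes. The known running times have the form $2^{\tO(k^{\eta})}n^{\O(1)}$, where $\tO$ hides logarithmic factors. For disk graphs, Lokshtanov, Panolan, Saurabh, Xue and Zehavi~\cite{LPSXZ22} obtained $\eta=13/14$. An, Cho and Oh~\cite{ACO} lowered this to $7/8$ when a representation is given, and to $9/10$ otherwise. Berthe, Bougeret, Gon\c{c}alves and Raymond~\cite{BBGR24} treated the larger class of pseudo-disk graphs, with $\eta=6/7$ given a representation and $\eta=10/11$ without one. They later covered further classes of string graphs~\cite{BBGR25}. Very recently, Lokshtanov et al.~\cite{LPSXZ26} reached $\eta=2/3$, without a representation, in every class that excludes an induced minor. This includes disk graphs and pseudo-disk graphs.

The exponent $2/3$ is also where the non-parameterized algorithms stop. The best bounds that we know for general pseudo-disk graphs are of the form $2^{\tO(n^{2/3})}$~\cite{BR,BKMT}. On the other side, the known reductions from \SAT have quadratic size and only point to the exponent $1/2$. Closing the gap is posed as an open problem in~\cite{BBGR24}.

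\paragraph{Contribution and techniques.}
We solve \FVS in pseudo-disk graphs in time $2^{\O(\sqrt{k\log k})}n^{\O(1)}$ (Theorem~\ref{thm:main}). The algorithm is deterministic and \emph{robust}, meaning that it only receives the graph. In particular it runs in time $2^{\O(\sqrt{n\log n})}$.

One would like to remove the factor $\sqrt{\log k}$, as in planar graphs. We show that this factor is tied to the complexity of \SAT: a formula with $m$ clauses reduces to an instance with only $\O(m^2/\log m)$ vertices (Theorem~\ref{thm:reduction}). So time $2^{o(\sqrt{k\log k})}n^{\O(1)}$ for \FVS would give time $2^{o(m)}$ for \SAT. Such a statement is traditionally read as optimality under the Exponential Time Hypothesis (ETH). However, preprints of October 2026 announce that ETH is false~\cite{notETH1,notETH2}; see also~\cite{SH}. We have not checked them, and none of our proofs uses ETH or its negation. If they are correct, then Theorem~\ref{thm:reduction} does not rule out a faster algorithm, but it still transfers every saving in the exponent to \SAT.

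The earlier algorithms branch on dense parts of the graph until the treewidth is small. In~\cite{LPSXZ26}, reaching density $d$ takes $2^{\tO(k/d)}$ branches and leaves treewidth $\O(\sqrt{kd})$, and this trade-off gives the exponent $2/3$. We never branch on a dense part. We keep its vertices and make them \emph{cheap}, which expresses the belief that few of them survive in the forest. Once the density measured with these costs is $\O(\log k)$, we find a tree decomposition whose bags may be large but have cost $w=\O(\sqrt{k\log k})$. Dynamic programming then finds every solution that leaves few cheap vertices in each bag. If some bag contradicts our belief, we guess this bag and make its vertices more expensive again. A potential function shows that $\O(k/w)$ such corrections suffice.

Several ingredients come from earlier work. The greedy packing of subtrees and the sampling bound for torsos appear, without costs, in~\cite{LPSXZ26}; the sampling argument goes back to Clarkson and Shor~\cite{CS}. The updates of the costs are a form of iterative reweighting~\cite{Clarkson}. Bonnet and Chang~\cite{BC} use separators that are light for adaptively chosen vertex costs to approximate \textsc{Independent Set}. What is new in the algorithm is the scheme of discounts and corrections, together with the counting argument of Claim~\ref{cl:pieces} that removes the branching on subtrees.

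\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions and the tools. Section~\ref{sec:main} derives the main theorem from a decomposition lemma, whose proof occupies Section~\ref{sec:lemma}. The reduction from \SAT is in Section~\ref{sec:reduction}, and Section~\ref{sec:disc} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Graphs are finite and simple, and logarithms are in base two. We often identify a path, a component or an induced forest with its vertex set. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. For a function $f$ on the vertices, $f(A)=\sum_{v\in A}f(v)$. See~\cite{book} for tree decompositions and nice tree decompositions.

We use two standard facts. First, a feedback vertex set of at most twice the minimum size can be computed in polynomial time~\cite{BBF}. Second, let $Y_0$ be a set of vertices in a rooted forest $T$, and let $Y$ be its closure under lowest common ancestors (its \emph{LCA closure}). Then $|Y|\le 2|Y_0|$, and every component of $T-Y$ has at most two neighbors in $Y$~\cite{FLMS}.

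\subsection{Graph classes}
A \emph{system of pseudo-disks} is a finite family of subsets of the plane, each homeomorphic to a closed disk, in which any two boundaries are disjoint or cross in exactly two points. Its intersection graph is a \emph{pseudo-disk graph}. As noted in~\cite{BBGR24}, allowing tangencies gives the same class.

Pseudo-disk graphs are \emph{string graphs}, for which we use the following equivalent definition~\cite{Lee}. A graph $H$ is a string graph if there are a planar graph $\Pi$ and non-empty connected sets $R_v\subseteq V(\Pi)$, called \emph{regions}, such that distinct vertices $u,v$ of $H$ are adjacent if and only if $R_u\cap R_v\neq\emptyset$. We write $R(A)=\bigcup_{v\in A}R_v$. Both classes are closed under induced subgraphs. Regions only appear in the proofs, never in the algorithms.

\subsection{Properties of pseudo-disk graphs}

Apart from being string graphs, we use a single property of pseudo-disk graphs.

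\begin{theorem}[Pinchasi~\cite{Pinchasi}]\label{thm:pinchasi}
Every non-empty system of pseudo-disks has a member that intersects at most $156$ pairwise disjoint members.
\end{theorem}

Given a linear order on the vertices, $N^+(v)$ denotes the set of neighbors of $v$ that come after $v$.

\begin{corollary}\label{cor:order}
Given a pseudo-disk graph, one can compute in polynomial time a linear order on its vertices such that every set $N^+(v)$ contains at most $312$ vertices of any induced forest.
\end{corollary}
\begin{proof}
Repeatedly remove a vertex whose remaining neighbors contain no independent set of size $157$. Such a vertex exists by Theorem~\ref{thm:pinchasi} and is found by brute force. Take the order of removal, and recall that forests are bipartite. \qed
\end{proof}

For $U\subseteq V(G)$, the graph $\torso(G,U)$ is obtained from $G[U]$ by turning $N(C)$ into a clique for every component $C$ of $G-U$. The next lemma is a version with costs of the torso-sparsity lemma of~\cite{LPSXZ26}.

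\begin{lemma}\label{lem:torso}
Let $G$ be a string graph with a linear order on its vertices. Let $U\subseteq V(G)$, $c\colon U\to(0,1]$ and $\tau\ge1$. Suppose that $c(N^+(v)\cap U)\le\tau$ for every $v\in U$, and that $c(N(C))\le\tau$ for every component $C$ of $G-U$. Then $H=\torso(G,U)$ is a string graph and
\[
\sum_{uv\in E(H)}c(u)c(v)\le 37\,\tau\, c(U).
\]
\end{lemma}
\begin{proof}
To represent $H$, add to each region $R_u$ the sets $R(C)$ of the components $C$ with $u\in N(C)$.

The edges of $G[U]$ contribute at most $\tau c(U)$ to the sum. Let $E'$ be the set of the other edges of $H$. For each $uv\in E'$ fix a component $C_{uv}$ adjacent to $u$ and $v$. Sample each $v\in U$ independently with probability $c(v)/(6\tau)$. Let $I$ be the set of sampled vertices $v$ such that no vertex of $N^+(v)$ is sampled. This set is independent in $G$.

Call $uv\in E'$ \emph{lucky} if $N(C_{uv})\cap I=\{u,v\}$. This happens whenever $u$ and $v$ are sampled and no other vertex of $N(C_{uv})\cup N^+(u)\cup N^+(v)$ is. These other vertices of $U$ have total cost at most $3\tau$. So $uv$ is lucky with probability at least $c(u)c(v)/(72\tau^2)$.

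The regions of the vertices of $I$ are pairwise disjoint. Distinct lucky edges have distinct components, so their sets $R(C_{uv})$ are disjoint too. Each of these sets is connected and, among the regions of $I$, meets exactly $R_u$ and $R_v$. Hence the lucky edges form a minor of $\Pi$ with vertex set $I$, and there are at most $3|I|$ of them. Taking expectations,
\[
\frac{1}{72\tau^2}\sum_{uv\in E'}c(u)c(v)\le \frac{3\,c(U)}{6\tau}.
\]
So $E'$ contributes at most $36\tau c(U)$. \qed
\end{proof}

String graphs with $m$ edges have balanced separators of size $\O(\sqrt m)$. This was stated by Lee~\cite{Lee}, whose proof has a gap. Davies, Rz\k{a}\.{z}ewski, Spalding-Jamieson and Walczak~\cite{DRSW} gave a correct proof and a polynomial time algorithm. We need a version with vertex costs. We claim no novelty for it, but include a short proof along the lines of Lipton and Tarjan~\cite{LT}. The first step is a relative of the shortest path separators of~\cite{HHZ}.

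\begin{lemma}\label{lem:three}
Let $H$ be a connected string graph, let $\mu\colon V(H)\to\mathbb{R}_{\ge0}$ and $r\in V(H)$. For every vertex $v$, let $P_v$ be a path from $r$ to $v$. Then there are vertices $x,y,z$ such that every component $K$ of $H-N[P_x\cup P_y\cup P_z]$ satisfies $\mu(K)\le\mu(V(H))/2$.
\end{lemma}
\begin{proof}
Call a set \emph{heavy} if it has more than half of the total weight. Suppose that every triple, repetitions allowed, leaves a heavy component. This component is then unique.

We may assume that every vertex of $\Pi$ lies in a region and that $\Pi$ has at least three vertices. After adding edges, $\Pi$ is a triangulation of the sphere. We add sets of edges, and sets of faces, modulo two. Every edge set with all degrees even is the boundary of exactly two sets of faces, which are complementary.

Fix $o\in R_r$. For each vertex $q$ of $\Pi$, choose $v(q)$ with $q\in R_{v(q)}$, and a path $\gamma_q$ from $o$ to $q$ inside $R(P_{v(q)})$. For an edge $e=qq'$, the edge set $\Gamma_e=\gamma_q+e+\gamma_{q'}$ has all degrees even. Let $K_e$ be the heavy component of $H-N[P_{v(q)}\cup P_{v(q')}]$. The set $R(K_e)$ is connected and contains no end of an edge of $\Gamma_e$. So all the faces incident with $R(K_e)$ lie in the same one of the two sets bounded by $\Gamma_e$. Let $\Omega_e$ be the other set.

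Consider a face $f$, with vertices $q_1,q_2,q_3$ and edges $e_1,e_2,e_3$. The boundary of $\Omega_{e_1}+\Omega_{e_2}+\Omega_{e_3}$ is $\{e_1,e_2,e_3\}$, so this sum is $\{f\}$ or its complement. Let $K_f$ be the heavy component left by $v(q_1),v(q_2),v(q_3)$. It is contained in each $K_{e_i}$, and $R(K_f)$ contains no $q_i$. Thus a face incident with $R(K_f)$ is different from $f$ and lies in no $\Omega_{e_i}$. It follows that
\[
\Omega_{e_1}+\Omega_{e_2}+\Omega_{e_3}=\{f\}.
\]
Add these equalities over all faces. Every $\Omega_e$ appears twice, so the left side is empty. The right side is the set of all faces, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:tw}
Let $H$ be a non-empty string graph with rational costs $c\colon V(H)\to(0,1]$. Let $D\ge1$ be an integer with $\sum_v c(v)\,c(N[v])\le D^2$. One can compute in polynomial time a tree decomposition of $H$ with at most $|V(H)|$ bags, each of cost at most $48D$.
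\end{lemma}
\begin{proof}
We first show how to find, for any weights $\mu\ge 0$, a set $S$ with $c(S)\le15D$ such that no component of $H-S$ has more than half of the weight.

Let $\delta(v)=c(N[v])$ and $S_0=\{v:\delta(v)>D\}$, so that $c(S_0)\le D$. We are done unless some component $H'$ of $H-S_0$ has more than half of the weight. Fix a vertex $r$ of $H'$. For $v\in V(H')$, let $P_v$ be a path from $r$ to $v$ in $H'$ that minimizes $\delta(P_v)$. Put $d(v)=\delta(P_v)$ and $J_v=[d(v)-\delta(v),d(v)]$. Adjacent vertices have intersecting intervals, and the intervals along a path $P_v$ have disjoint interiors.

Let $L_t=\{v:t\in J_v\}$. Then $\int c(L_t)\,dt\le D^2$. Let $t_0$ be a $\mu$-weighted median of $d$ on $H'$. Choose $t_1\in[t_0-D,t_0]$ and $t_2\in[t_0,t_0+D]$ such that $L_{t_1}$ and $L_{t_2}$ have cost at most $D$. The remaining vertices of $H'$ form three pairwise non-adjacent sets, whose intervals lie before $t_1$, between $t_1$ and $t_2$, and after $t_2$. The first and the last set each have at most half of the weight. Call the middle set $A$.

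By trying all triples, find $Q=P_x\cup P_y\cup P_z$ as in Lemma~\ref{lem:three} for $H'$. Let
\[
S=S_0\cup L_{t_1}\cup L_{t_2}\cup(A\cap N[Q]).
\]
No component of $H-S$ has more than half of the weight. If $u\in Q$ and $N[u]$ meets $A$, then $J_u$ meets $[t_1,t_2]$, and so it lies in $[t_1-D,t_2+D]$. On each of the three paths, the values $\delta(u)$ of such vertices therefore sum to at most $4D$. This gives $c(A\cap N[Q])\le12D$ and $c(S)\le15D$.

We now apply the usual recursion, with $s=15D$. Given a connected set $C$ with $c(N(C))\le2s+2$, we decompose $H[N[C]]$ with at most $|C|$ bags and with $N(C)$ in the root bag. Compute $S$ for the weights equal to $c$ on $N(C)$ and to $0$ elsewhere. Pick $v\in C$ and take the root bag $B=N(C)\cup(S\cap C)\cup\{v\}$. Its cost is at most $3s+3\le48D$. Each component $C'$ of $H[C\setminus B]$ lies in a component $K$ of $H-S$, and $N(C')\subseteq S\cup\{v\}\cup(N(C)\cap K)$. Hence $c(N(C'))\le 2s+2$, and we recurse on $C'$. The recursion starts from the components of $H$. \qed
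\end{proof}

\subsection{Dynamic programming with large bags}

The next lemma adapts the rank-based approach~\cite{BCKN,FLPS} to large bags that have few relevant subsets, in the spirit of~\cite{BBKMZ}.

\begin{lemma}\label{lem:dp}
Let $G$ be a graph, let $\ell\colon V(G)\to\mathbb{Z}_{\ge0}$ and $c(v)=2^{-\ell(v)}$. Suppose that we are given a tree decomposition of $G$, of polynomial size, whose bags have cost at most $w$. Call a vertex set $A$ \emph{light} if $\ell(A)\le3w$. In time $2^{\O(w)}n^{\O(1)}$ one can compute an induced forest that is at least as large as every induced forest whose intersections with all bags are light.
\end{lemma}
\begin{proof}
The number of light subsets of a bag $B$ is at most
\[
\sum_{A\subseteq B}2^{3w-\ell(A)}=2^{3w}\prod_{v\in B}(1+c(v))\le2^{3w}e^{w}.
\]
They can be listed with polynomial time per set, because subsets of light sets are light. Each of them satisfies $|A|\le\ell(A)+c(A)\le4w$.

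Make the decomposition nice, with empty root and leaves, so that each new bag is a subset of an old one. For a node $t$, let $B_t$ be its bag and $V_t$ the union of the bags in its subtree. An induced forest of $G$ is \emph{$t$-light} if its intersections with these bags are light. For each light $A\subseteq B_t$ we compute a family $\cF(t,A)$ of at most $2^{|A|}$ induced forests $W'\subseteq V_t$ with $W'\cap B_t=A$, such that:
\begin{quote}
$(*)$ for every $t$-light induced forest $W$ with $W\cap B_t=A$, some $W'\in\cF(t,A)$ has $|W'|\ge|W\cap V_t|$ and is such that $(W\setminus V_t)\cup W'$ is an induced forest.
\end{quote}
At the root, this proves the lemma.

We first form candidates. A leaf has the candidate $\emptyset$. If $t$ introduces $v$, add $A\cap\{v\}$ to the members of the child's family for $A\setminus\{v\}$. If $t$ forgets $v$, take the child's family for $A$ and, when $A\cup\{v\}$ is light, its family for $A\cup\{v\}$. At a join node, take all unions of one member of each child's family for $A$. Discard the candidates that induce a cycle. The remaining ones satisfy $(*)$ by induction. At a join node, one applies $(*)$ to the two children in turn, and the first exchange does not modify $W$ below the second child.

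It remains to prune the candidates. For a partition $\pi$ of $A$, choose a spanning tree on each block. Let $\omega(\pi)$ be the exterior product of the vectors $e_x+e_y\in\mathbb{F}_2^A$ over all edges $xy$ of these trees. It lies in the exterior algebra of $\mathbb{F}_2^A$, which has dimension $2^{|A|}$. A candidate $W'$ defines a partition $\pi(W')$ of $A$ by the components of $G[W']$. A forest $W$ as in $(*)$ defines a partition $\rho$ of $A$ by the components of $G[(W\setminus V_t)\cup A]-E(G[A])$. The set $(W\setminus V_t)\cup W'$ induces a forest exactly when the trees chosen for $\pi(W')$ and $\rho$ together form an acyclic multigraph. This holds exactly when their vectors are linearly independent, that is, when $\omega(\pi(W'))\wedge\omega(\rho)\neq0$.

Scan the candidates by non-increasing size, and keep those whose vector $\omega(\pi(W'))$ is not spanned by the earlier vectors. At most $2^{|A|}$ candidates are kept. The vector of any candidate is a sum of vectors of kept candidates that are at least as large. By linearity of the product with $\omega(\rho)$, property $(*)$ is preserved. \qed
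\end{proof}

\section{Hitting cycles by adjusting costs}\label{sec:main}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $n$-vertex pseudo-disk graph $G$ without a representation and an integer $k$, solves \FVS in time $2^{\O(\sqrt{k\log k})}n^{\O(1)}$.
\end{theorem}

We assume $k\ge2$, and we call \emph{solution} a feedback vertex set of size at most $k$. First compute a $2$-approximate feedback vertex set $M$. The answer is known unless $k<|M|\le2k$, so we assume these inequalities.

The vertices of $M$ will receive costs. The following lemma either certifies that some vertices are too expensive, or returns a cheap tree decomposition. It is proved in Section~\ref{sec:lemma}. We set $\kappa=140\,000$; no constant is optimized.

\begin{lemma}\label{lem:main}
Let $G,k,M$ be as above and let $\theta\ge\kappa$ be an integer. Let $c\colon V(G)\to(0,1]$ be rational, with $c(v)=1$ for $v\notin M$. One can compute in polynomial time one of the following.
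\begin{enumerate}[(i)]
\item A function $a\colon M\to\{0,\frac1k,\frac2k,\dots,1\}$ such that $\sum_{v\in M}a(v)c(v)>\theta$, and $a(M\setminus X)\le\kappa$ for every solution $X$.
\item A tree decomposition of $G$ whose bags have cost at most $w=50\lceil\sqrt{600\,\theta k}\,\rceil$, and a list of at most $4k$ of its bags, called \emph{main bags}. For every bag $B$, the set $B\cap M$ is contained in a main bag.
\end{enumerate}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $p=\lceil\log 2k\rceil$ and $\theta=5\kappa p$. The bound $w$ of Lemma~\ref{lem:main} is then $\Theta(\sqrt{k\log k})$. Let $h=\lfloor4k/w\rfloor$.

The algorithm maintains, for each $v\in M$, a multiple $\lambda(v)$ of $1/k$ in the interval $[0,p+1)$. Initially $\lambda(v)=0$. The \emph{level} of $v\in M$ is $\ell(v)=\lfloor\lambda(v)\rfloor$, and vertices outside $M$ have level $0$. The cost of a vertex is $c(v)=2^{-\ell(v)}$. There are two operations.
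\begin{itemize}
\item A \emph{discount} by a function $a$ as in (i) adds $a(v)$ to $\lambda(v)$, for every $v\in M$ with $\ell(v)<p$.
\item A \emph{correction} on a bag $B$ subtracts $1$ from $\lambda(v)$, for every $v\in B$ with $\ell(v)\ge1$.
\end{itemize}
A call of the algorithm receives $\lambda$ and a depth $j$, initially $0$. It proceeds as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:main}. As long as the outcome is (i), perform the discount and apply the lemma again.
\item Apply Lemma~\ref{lem:dp} to the tree decomposition obtained. If the forest found has at least $n-k$ vertices, stop and answer yes.
\item If $j<h$, then for each main bag $B$, perform the correction on $B$ in a copy of $\lambda$, and call the algorithm on this copy at depth $j+1$.
\end{enumerate}
We answer no if no call answers yes. A positive answer is always correct.

For the analysis, define for every solution $X$
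\[
\Phi=\sum_{v\in M}\int_{\lambda(v)}^{\infty}2^{-\lfloor t\rfloor}\,dt
\qquad\text{and}\qquad
\Psi_X=\sum_{v\in M\setminus X}\int_0^{\lambda(v)}\bigl(\lfloor t\rfloor+1\bigr)\,dt .
\]
At all times $0\le\Phi\le2|M|\le4k$ and $\Psi_X\ge0$. Initially $\Psi_X=0$.

\begin{clm}\label{cl:discount}
A discount decreases $\Phi$ by at least $1$. For every solution $X$, it does not increase $\Phi+\Psi_X$.
\end{clm}
A vertex $v$ with $\ell(v)<p$ decreases $\Phi$ by at least $a(v)c(v)/2$. The vertices of level $p$ have total cost at most $2k\cdot2^{-p}\le1$. So $\Phi$ decreases by at least $(\theta-1)/2\ge2\kappa p$. On the other hand, $\Psi_X$ increases by at most $(p+1)\,a(M\setminus X)\le2\kappa p$. This proves the claim.

\begin{clm}\label{cl:correction}
Let $X$ be a solution and $B$ a bag with $\ell(B\setminus X)>3w$. The correction on $B$ decreases $\Phi+\Psi_X$ by more than $w$.
\end{clm}
On the interval $[\lambda(v)-1,\lambda(v)]$ we have $\lfloor t\rfloor\ge\ell(v)-1$. Hence $\Phi$ increases by at most $2c(B)\le2w$, while $\Psi_X$ decreases by at least $\ell(B\setminus X)>3w$. This proves the claim.

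\smallskip
Suppose that a solution $X$ exists and that no call answers yes. Consider Step~2 of any call. By Lemma~\ref{lem:dp}, the forest $G-X$ has a non-light intersection with some bag. Levels vanish outside $M$, so some main bag $B$ satisfies $\ell(B\setminus X)>3w$. Starting from the initial call, always follow the correction on such a bag. We reach a call of depth $h$, in which one more such correction is possible. By the two claims, these $h+1$ corrections lead to
\[
\Phi+\Psi_X<4k-(h+1)w<0,
\]
which is impossible. So the algorithm is correct.

By Claim~\ref{cl:discount}, each call performs at most $4k$ discounts, whether or not a solution exists. It thus takes time $2^{\O(w)}n^{\O(1)}$. The number of calls is at most $(h+1)(4k)^h=2^{\O(k\log k/w)}$. Both exponents are $\O(\sqrt{k\log k})$. \qed
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

Order the vertices of $G$ as in Corollary~\ref{cor:order}, and root each tree of the forest $T=G-M$. We look for outcome (i) in two places. If both attempts fail, we build the decomposition.

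\subsection{Costly neighborhoods}\label{sec:neigh}

Suppose that $c(N^+(v)\cap M)>\theta$ for some vertex $v$. Let $a$ be the indicator function of $N^+(v)\cap M$. For every solution $X$, the set $M\setminus X$ induces a forest, so $a(M\setminus X)\le312\le\kappa$. We return $a$. From now on we assume that
\begin{equation}\label{eq:neigh}
c(N^+(v)\cap M)\le\theta\qquad\text{for every vertex } v.
\end{equation}

\subsection{Costly subtrees}\label{sec:pieces}

We cut subtrees off $T$ greedily, as in~\cite{LPSXZ26}. Start with $T'=T$. Look for a vertex $z$ of $T'$ whose set $P$ of descendants in $T'$, including $z$, satisfies $c(N(P)\cap M)>\theta$. Choose a deepest such $z$, call $P$ a \emph{piece} with \emph{top} $z$, and remove $P$ from $T'$. Stop when there is no such vertex or when $k$ pieces have been found.

Let $\cP$ be the set of pieces and $Z_0$ the set of their tops. The pieces are disjoint subtrees of $T$. Every edge of $T$ that leaves a piece has an end in $Z_0$.

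A solution may intersect every piece. The next claim shows that, even so, an average piece keeps only a constant number of neighbors in $M$.

\begin{clm}\label{cl:pieces}
For every solution $X$, we have $\sum_{P\in\cP}|N(P)\cap(M\setminus X)|\le\kappa k$.
\end{clm}
\begin{proof}
Let $F=M\setminus X$, and let $Y$ be the LCA closure in $T$ of $Z_0\cup(X\setminus M)$. Then $|F|\le2k$ and $|Y|\le4k$. A component of $T-Y$ is \emph{rich} if it has at least two neighbors in $F$, and \emph{poor} otherwise.

Consider the bipartite graph that joins each rich component to its neighbors in $F$. It is a minor of $G-X$, hence a forest. If it has $e$ edges and there are $q$ rich components, then $2q\le e\le q+|F|$. So $e\le2|F|\le4k$.

Let $G'$ be the subgraph of $G$ induced by $F$, $Y$ and the poor components, and let $H'=\torso(G',F\cup Y)$. A poor component has at most three neighbors in $G'$. Both $F$ and $Y$ induce forests, so every set $N^+(v)$ has at most $624$ vertices in $F\cup Y$. Lemma~\ref{lem:torso} with unit costs gives $|E(H')|\le37\cdot624\cdot6k=138\,528\,k$.

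Now take a pair $(P,v)$ with $P\in\cP$ and $v\in N(P)\cap F$, and a neighbor $u\in P$ of $v$. If $u\in Y$, charge the pair to the edge $uv$ of $H'$. Otherwise $u$ lies in a component $Q$ of $T-Y$. As $Z_0\subseteq Y$, we have $Q\subseteq P$, and $Q$ has a neighbor $y\in P\cap Y$. If $Q$ is poor, charge the pair to the edge $yv$ of $H'$. If $Q$ is rich, charge it to the edge $Qv$ of the bipartite graph. The pieces are disjoint, so no edge is charged twice. The number of pairs is thus at most $138\,532\,k\le\kappa k$. \qed
\end{proof}

Suppose that $|\cP|=k$. For $v\in M$, let $a(v)=|\{P\in\cP:v\in N(P)\}|/k$. Then
\[
\sum_{v\in M}a(v)c(v)=\frac1k\sum_{P\in\cP}c(N(P)\cap M)>\theta,
\]
and Claim~\ref{cl:pieces} gives $a(M\setminus X)\le\kappa$ for every solution $X$. We return $a$.

\subsection{Building the decomposition}

It remains to treat the case $|\cP|<k$. Every component $C$ of $T-Z_0$ then satisfies $c(N(C)\cap M)\le\theta$. For a component inside a piece, this holds because the top was chosen deepest. For the other components, it holds because the procedure stopped.

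Let $Z$ be the LCA closure of $Z_0$ and let $U=M\cup Z$, so that $c(U)\le|U|\le4k$. Every component $C$ of $G-U=T-Z$ satisfies $c(N(C))\le\theta+2\le2\theta$. By \eqref{eq:neigh}, and since $Z$ induces a forest, $c(N^+(v)\cap U)\le\theta+312\le2\theta$ for every $v$. By Lemma~\ref{lem:torso}, $H=\torso(G,U)$ is a string graph and
\[
\sum_{v\in U}c(v)\,c(N_H[v])\le c(U)+2\cdot37\cdot2\theta\cdot c(U)\le600\,\theta k .
\]
Apply Lemma~\ref{lem:tw} with $D=\lceil\sqrt{600\,\theta k}\,\rceil$. We obtain a tree decomposition of $H$ with at most $4k$ bags, each of cost at most $48D$. These are the main bags.

For each component $C$ of $G-U$, the set $N(C)$ is a clique of $H$, so it lies in a main bag. Take a tree decomposition of the tree $C$ with bags of size at most two, add $N(C)$ to all its bags, and attach it to this main bag. The result is a tree decomposition of $G$ whose bags have cost at most $48D+2\le w$. Every new bag meets $M$ inside the main bag to which it is attached. This is outcome (ii), and Lemma~\ref{lem:main} is proved. \qed

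\section{A matching reduction from \SAT}\label{sec:reduction}

A \emph{triangle hitting set} is a set of vertices that meets every triangle.

\begin{theorem}\label{thm:reduction}
Given a 3-CNF formula $\varphi$ with $m\ge2$ clauses, one can compute in polynomial time a system of $n=\O(m^2/\log m)$ pseudo-disks, all axis-parallel rectangles, and an integer $k\le n$ with the following property. If $G$ is the intersection graph, then these statements are equivalent:
\begin{enumerate}[(a)]
\item $\varphi$ is satisfiable;
\item $G$ has a feedback vertex set of size at most $k$;
\item $G$ has a triangle hitting set of size at most $k$.
\end{enumerate}
\end{theorem}

In these instances $\sqrt{k\log k}=\O(m)$. This gives the following consequences.

\begin{corollary}\label{cor:transfer}
Consider \FVS in pseudo-disk graphs given with a representation. An algorithm running in time $2^{o(\sqrt{k\log k})}n^{\O(1)}$ would solve \SAT in time $2^{o(m)}$. An algorithm running in time $2^{\O(\sqrt k)}n^{\O(1)}$ would solve it in time $2^{\O(m/\sqrt{\log m})}$.
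\end{corollary}

The saving of a factor $\log m$ comes from the crossings. A clique of $\sqrt m$ long rectangles, of which only one survives, stores $\frac12\log m$ bits. A path can cross all these rectangles at once with two vertices that overlap inside them. This way of crossing a fat object also appears in the $K_{r,r}$ minors discussed in~\cite{BBGR25}.

\subsection{Layouts}

A \emph{bundle} is a finite set of translates of one axis-parallel rectangle that have a common interior point. Its \emph{box} is the smallest axis-parallel rectangle containing it. A \emph{layout} consists of bundles with pairwise disjoint boxes, and of pairwise disjoint vertical segments called \emph{probes}. We require that each probe meets some bundle, and that a probe meeting a rectangle meets its interior. The \emph{size} of a layout is the number of rectangles plus the number of pairs formed by a probe and a bundle that it meets.

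A \emph{selection} picks one rectangle in each bundle. It \emph{blocks} a probe $s$ if, in every bundle that $s$ meets, the selected rectangle meets $s$. A layout is \emph{solvable} if some selection blocks no probe.

\begin{lemma}\label{lem:layout}
Given a layout of size $\sigma$, one can compute in polynomial time a system of $n=\O(\sigma)$ pseudo-disks, all axis-parallel rectangles, and an integer $k\le n$ such that each of (b) and (c) holds if and only if the layout is solvable.
\end{lemma}
\begin{proof}
Translate the rectangles slightly so that no two rectangles of a bundle have collinear sides. This changes no incidence with the probes. The boundaries of two rectangles of a bundle now cross exactly twice. For each bundle $K$, choose a point $g_K$ that is interior to all its rectangles and lies on no probe.

Let $s$ be a probe, and let $K_1,\dots,K_t$ be the bundles that it meets, from top to bottom. By Helly's theorem on the line, some point $q_j\in s$ is interior to all the rectangles of $K_j$ that meet $s$. For $1\le j<t$, choose a point $g_j\in s$ strictly between the boxes of $K_j$ and $K_{j+1}$. Define the segments $u_j=[g_{j-1},q_j]$ for $j>1$ and $v_j=[q_j,g_j]$ for $j<t$. Let $u_1=\{q_1\}$ and $v_t=\{q_t\}$.

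Replace each of the objects $g_K,g_j,u_j,v_j$ by its $\ell_\infty$-neighborhood, with sufficiently small and pairwise distinct radii. Together with the bundles, these rectangles form a system of pseudo-disks. Indeed, when a new rectangle meets a wider one, either it lies inside it, or it has one end inside and leaves through a single side. We call $g_K$ and $g_j$ \emph{guards}. The edges of the intersection graph $G$ are as follows:
\begin{itemize}
\item each set $K\cup\{g_K\}$ is a clique;
\item each set $\{v_j,g_j,u_{j+1}\}$ is a triangle;
\item $u_j$ and $v_j$ are adjacent to each other, and to the rectangles of $K_j$ that meet $s$.
\end{itemize}
The cliques of the first two kinds are pairwise disjoint. Let $k$ be the sum of $|C|-2$ over these cliques $C$.

Suppose that $X$ is a triangle hitting set of size at most $k$. Then exactly two vertices of each of these cliques survive in $G-X$, and all the other vertices of $G$ survive. Select a surviving rectangle in each bundle. Assume that a probe $s$ is blocked. Then, for each $j$, the vertices $u_j$ and $v_j$ form a triangle with the rectangle selected in $K_j$. The vertex $u_1$ survives. If $u_j$ survives and $j<t$, then $v_j\in X$, and so $u_{j+1}$ survives. Hence $u_t$ survives. So does $v_t$, and a triangle is not hit. This contradiction shows that the layout is solvable.

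Conversely, suppose that a selection blocks no probe. Delete the rectangles of the bundles that are not selected. For each probe $s$, choose $i$ such that the rectangle selected in $K_i$ misses $s$. Delete $v_j$ for $j<i$ and $u_j$ for $j>i$. We have deleted exactly $k$ vertices, and every guard now has degree one. After removing the guards, $u_iv_i$ is an isolated edge, and the other remaining vertices $u_j,v_j$ have degree at most one. The selected rectangles are pairwise disjoint. So no cycle remains. Finally, (b) always implies (c). \qed
\end{proof}

\subsection{Encoding a formula}

\begin{proof}[of Theorem~\ref{thm:reduction}]
By Lemma~\ref{lem:layout}, it suffices to build a layout of size $\O(m^2/\log m)$ that is solvable if and only if $\varphi$ is satisfiable.

Let $b=\lceil\frac12\log m\rceil$ and $N=2^b$, so that $2\le N\le2\sqrt m$. After adding dummy variables, split the variables into $R\le\lceil3m/b\rceil$ groups of size $b$. Number the assignments of each group from $1$ to $N$.

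Each group receives a horizontal band, and consecutive bands are shifted by $2N+7$. Each clause receives a vertical strip of width $20N$, and these strips tile the abscissas $[0,20Nm]$. Heights are given relative to the band. In the band of a group $g$, place the \emph{ribbon} of $g$, which is the bundle formed by the rectangles
\[
A_j=[0,20Nm]\times[j,j+N]\qquad(1\le j\le N).
\]
All further abscissas are relative to the strip. The \emph{switch} $\sw(x,L,y)$ is the bundle formed by the \emph{left} rectangle $[x,x+L]\times[y-\frac12,y+\frac12]$ and its translate by $(L-1,0)$, the \emph{right} rectangle.

Let $C$ be a clause, and let $g$ be one of the at most three groups that contain a variable of $C$. In the strip of $C$ and the band of $g$, place the switch $Y_{C,g}=\sw(0,10N,-3)$. For every $i$ such that assignment $i$ of $g$ satisfies no literal of $C$, also place two switches
\[
S_i^+=\sw(5i,2,2N+2),\qquad S_i^-=\sw(5i,2,-1),
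\]
and the following three probes.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|c|c|c|l|}
\hline
Probe & Abscissa & Heights & Rectangles met\\
\hline
$s_i^+$ & $5i+\frac12$ & $[N+i-\frac12,\,2N+2]$ & left of $S_i^+$; $A_j$ for $j\ge i$\\
$s_i^-$ & $5i+\frac12$ & $[-1,\,i+\frac12]$ & left of $S_i^-$; $A_j$ for $j\le i$\\
$s_i$ & $5i+\frac52$ & $[-3,\,2N+2]$ & right of $S_i^+$; all $A_j$; right of $S_i^-$; left of $Y_{C,g}$\\
\hline
\end{tabular}
\end{center}
Finally, add one probe $s_C$ at abscissa $15N$ that runs through all the bands. It meets exactly the rectangles of all the ribbons and the right rectangles of the switches $Y_{C,g}$.

This is a layout. It has $RN+\O(mN)$ rectangles. There are $\O(mN)$ probes that meet at most four bundles, and $m$ probes that meet at most $R+3$ bundles. The size is thus $\O(mN+mR)=\O(m^2/\log m)$.

Suppose that $\varphi$ has a satisfying assignment. In a group $g$ whose assignment has number $j$, select $A_j$. In $S_i^+$, select the right rectangle if and only if $j\ge i$. In $S_i^-$, do so if and only if $j\le i$. In $Y_{C,g}$, select the left rectangle if and only if assignment $j$ satisfies a literal of $C$. Then $s_i^+$ and $s_i^-$ are not blocked. Blocking $s_i$ would require both $j=i$ and the left rectangle of $Y_{C,g}$, whereas assignment $i$ satisfies no literal of $C$. The probe $s_C$ is not blocked because some group satisfies a literal of $C$.

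Conversely, suppose that a selection blocks no probe, and read an assignment from the ribbons. Assume that it falsifies a clause $C$. Let $g$ be a group containing a variable of $C$, and let $A_i$ be selected in its ribbon. The switches and probes of index $i$ exist for $C$ and $g$. Since $s_i^+$ and $s_i^-$ are not blocked, the right rectangles of $S_i^+$ and $S_i^-$ are selected. Since $s_i$ is not blocked, the right rectangle of $Y_{C,g}$ is selected. This holds for all such groups $g$, so $s_C$ is blocked, a contradiction. \qed
\end{proof}

\section{Discussion}\label{sec:disc}

Table~\ref{tab:results} places Theorem~\ref{thm:main} among the earlier algorithms.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l|c|c|c|}
\hline
Class & Dependence on $k$ & Robust & Reference\\
\hline
Disk & $2^{\O(k^{7/8}\log k)}$ & No & \cite{ACO}\\
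Pseudo-disk & $2^{\O(k^{10/11}\log k)}$ & Yes & \cite{BBGR24}\\
Pseudo-disk & $2^{\O(k^{6/7}\log k)}$ & No & \cite{BBGR24}\\
Excluding an induced minor & $2^{\tO(k^{2/3})}$ & Yes & \cite{LPSXZ26}\\
\hline
Pseudo-disk & $2^{\O(\sqrt{k\log k})}$ & Yes & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\medskip
\caption{Parameterized algorithms for \FVS.}
\label{tab:results}
\end{table}

We do not reach the running time $2^{\O(\sqrt k)}n^{\O(1)}$ known for planar graphs. Corollary~\ref{cor:transfer} says what this would imply for \SAT, but it is not an unconditional impossibility result. The reduction uses long thin rectangles, so it leaves open whether this running time can be reached for disk graphs. It also applies to \textsc{Triangle Hitting}, for which we have no matching algorithm.

The proof of Theorem~\ref{thm:main} only uses that $G$ is a string graph and that every non-empty induced subgraph of $G$ has a vertex whose neighborhood has bounded independence number. The theorem therefore holds in every class with these two properties. The brute-force search for such a vertex makes the degree of the polynomial factor large, and it would be useful to avoid it. General string graphs contain large induced bicliques and lack the second property. Whether \FVS can be solved in time $2^{\tO(\sqrt k)}n^{\O(1)}$ in these graphs remains open.

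\end{document}
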